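\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fock}{\mathcal F_X}
\newcommand{\orb}{H^*_{\rm orb}(X^n/S_n)}
\newcommand{\Xn}{X^{[n]}}
\newcommand{\p}{\mathfrak p}
\newcommand{\h}{\mathfrak h}
\newcommand{\Oo}{\mathfrak O}
\newcommand{\vac}{|0\rangle}
\newcommand{\pa}{\partial}

\begin{document}

\title[Deformations and modular forms]
{Hilbert schemes and symmetric products:\\ deformations and modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
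Let $X$ be a closed complex manifold of even dimension $d>0$. We classify the
deformations of the orbifold cup product of the symmetric products $X^n/S_n$
which are local in the Heisenberg operators. The cup product of the Hilbert
schemes of points on a surface is one of them. The deformations correspond
bijectively to the sequences in $H^d(X)$ whose intersection numbers satisfy a
three-term relation, and we construct all of them explicitly. The solutions
proportional to a class of nonzero square are exactly the quantum corrections of
Okounkov and Pandharipande, with their multiples and limits. The deformations
generated by zero modes of vertex operators are those whose intersection numbers
are odd periods of modular forms for $SL_2(\Z)$. The quantum corrections account
for the Eisenstein series, while cusp forms give new rings. In particular,
Ramanujan's $\Delta$ defines a nontrivial deformation of the cohomology rings of
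the Hilbert schemes of a $K3$ surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Fock space of a projective surface $X$ carries several remarkable products.
One is the cup product of the Hilbert schemes $\Xn$, which was related to the
Heisenberg algebra by Lehn \cite{Lehn} and by Li, Qin and Wang
\cite{LQW1,LQW2}. Another is the Chen--Ruan product \cite{CR} of the symmetric
products $X^n/S_n$. Over $\C$ they are isomorphic when the canonical class $K$
is numerically trivial \cite{LS,FG,QW}. In general they are joined by Ruan's
quantum corrected products \cite{Ru}. The corrected multiplication by the
boundary divisor was computed in \cite{OP,LL}, and Ruan's conjecture for the
Hilbert--Chow morphism is treated in \cite{LQ,Nes}.

Qin and Wang \cite{QW} showed that the first two products obey the same
formalism, and that on the orbifold side $X$ may have any even dimension. They
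asked for families of ring structures on $H^*(\Xn)$. They also asked how the
failure of the vertex algebra description for $K\ne0$ is related to quantum
corrections, and where integrable systems enter (\cite{QW}, Questions 3--5).
Behind these questions lies a more basic one: which products of this kind exist?

In this paper we answer that question. We call a product on
$\Fock=\bigoplus_n\orb$ \emph{local} if its ring generators act by polynomials in
the Heisenberg operators, supported on small diagonals, with the same leading
terms as for the orbifold product (Definition~\ref{def:local}). Multiplication by
the boundary class then has the form
\[
-\frac16:\p^3:_0(\tau_*1_X)-\sum_{k>0}\p_{-k}\p_k(\tau_*\kappa_k),
\qquad \kappa_k\in H^d(X),\quad \kappa_1=0.
\]
Our main result, Theorem~\ref{th:main}, says that a local product is determined
by the sequence $\kappa$, and that a sequence occurs if and only if there are
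numbers $\nu_k$ with
\[
(a\kappa_b+b\kappa_a,\kappa_{a+b})-(a+b)(\kappa_a,\kappa_b)
=\nu_a+\nu_b-\nu_{a+b},\qquad a,b\ge1 .
\]
The multiplication operators are the quantized conserved quantities of an
equation $u_t=\pa(u^2/2+Lu)$, where $L$ is the Fourier multiplier $\kappa$.

We solve this relation in two cases. Suppose first that all $\kappa_k$ are
multiples of one class of nonzero square. Then the solutions are, up to scale,
the rational functions of $q$ found in \cite{OP} and their limits
(Theorem~\ref{th:rankone}). Thus the shape of the quantum corrections is forced
by associativity and locality, with no reference to curves.

Suppose next that $\kappa_k$ is an even polynomial in $k$, so that the generators
act by zero modes of vertex operators. Then the relation becomes the period
relation for $SL_2(\Z)$, and every such product has an associated sequence of
modular forms (Theorem~\ref{th:modular}). The Taylor expansion of the quantum
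corrections at the orbifold point gives the Eisenstein series. Every cusp form
occurs as well, once $b_d(X)$ is large enough. On a $K3$ surface the resulting
rings are not isomorphic to $H^*(\Xn)$ (Proposition~\ref{prop:k3}).

Two limits of these results should be stated. We do not list all solutions of the
three-term relation, and we know no space whose cohomology realizes a cusp form.

The closest earlier construction is that of Costello and Grojnowski \cite{CG},
who attach rings to a Frobenius algebra with one distinguished class $K$. This is
the case where $\kappa_k$ is proportional to $(k-1)K$. The link between Hilbert
schemes of the plane and the Benjamin--Ono and intermediate long wave equations
is well known, cf.~\cite{NS,Lit}. The substitution in Subsect.~\ref{sub:exist} is
modelled on the B\"acklund transformations of these equations \cite{BK,SAK}. A
scalar functional equation of our type, for functions of a continuous variable,
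was solved in \cite{HN}, and Theorem~\ref{th:rankone} is a discrete counterpart.
Period polynomials govern quadratic relations in a similar way in the theory of
double zeta values \cite{GKZ}.

Here is the plan. Sect.~\ref{sec:local} introduces local products and reduces
their study to Poisson brackets. Sect.~\ref{sec:class} proves the
classification. Sect.~\ref{sec:quantum} deals with quantum corrections and
Sect.~\ref{sec:modular} with modular forms. Sect.~\ref{sec:open} contains some
questions and a table.

\medskip
{\bf Convention.} Cohomology has complex coefficients. The manifold $X$ is closed
and connected, of even complex dimension $d>0$, with Euler class $e$. We identify
$H^{2d}(X)$ with $\C$ by integration and write $(\alpha,\beta)=\int_X\alpha\beta$.
Commutators are taken in the super sense.

\section{Local products on the Fock space}\label{sec:local}

\subsection{The Heisenberg algebra}

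We recall what we need from \cite{QW}, Sects.~3.2 and 4.5. The space $\Fock$ is
the Fock space, with vacuum $\vac$, of operators $\p_m(\alpha)$, $m\ne0$,
$\alpha\in H^*(X)$, such that
\[
[\p_m(\alpha),\p_n(\beta)]=m\,\delta_{m,-n}(\alpha,\beta).
\]
The operators $\p_m(\alpha)$ and $\p_{-m}(\alpha)$ are adjoint for the orbifold
Poincar\'e pairing. The unit of $\orb$ is $1_n=\p_{-1}(1_X)^n\vac/n!$.

Let $\tau_*:H^*(X)\to H^*(X)^{\otimes\ell}$ be the push-forward along the
diagonal. The operator $\p_{m_1}\cdots\p_{m_\ell}(\tau_*\alpha)$ is defined by the
K\"unneth decomposition. If $\sum m_i=0$, it preserves $n$ and has degree
$|\alpha|+d(\ell-2)$.

Two standard rules follow from the commutation relation and the projection
formula (cf.~\cite{LQW1}, Sect.~3).
\begin{enumerate}
\item[(R1)] The commutator of $\p_{m_1}\cdots\p_{m_\ell}(\tau_*\alpha)$ and
$\p_{n_1}\cdots\p_{n_r}(\tau_*\beta)$ is a sum over the pairs $(i,j)$ with
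$m_i+n_j=0$. The summand is $m_i$ times a product of the remaining operators,
evaluated on $\tau_*(\alpha\beta)$.
\item[(R2)] Reordering the factors of $\p_{m_1}\cdots\p_{m_\ell}(\tau_*\alpha)$
changes it by shorter products evaluated on $\tau_*(e\alpha)$. In particular, the
order is irrelevant if $|\alpha|>0$.
\end{enumerate}

\subsection{Symbols}

Put $u=\sum_{k\ne0}u_ky^k$ and $\pa=y\,d/dy$, and let $\oint$ denote the constant
term in $y$. A \emph{symbol} with coefficients in a commutative $\C$-algebra is a
possibly infinite linear combination of monomials $u_{m_1}\cdots u_{m_\ell}$ with
$\sum m_i=0$, whose \emph{lengths} $\ell\ge2$ are bounded. A symbol is determined
by its values on Laurent polynomials $u$.

The bracket $\{u_m,u_n\}=m\delta_{m,-n}$ extends to symbols, and
\[
\{P,Q\}=\oint\delta P\;\pa\,\delta Q,\qquad
\delta P=\sum_k\frac{\pa P}{\pa u_k}\,y^{-k}.
\]
Only $\delta P$ modulo constants matters here. The symbols $I_j=\oint u^j$
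commute with each other. We set
\[
o_k=\frac{(-1)^k}{(k+1)(k+2)}\,I_{k+2},\qquad k\ge0 .
\]

Let $R=H^0(X)\oplus H^d(X)\oplus H^{2d}(X)$. For a symbol $P$ with coefficients in
$R$, let $\widehat P(\alpha)$ be the operator obtained by replacing
$c\,u_{m_1}\cdots u_{m_\ell}$ with the normally ordered product
$:\p_{m_1}\cdots\p_{m_\ell}:(\tau_*(c\alpha))$. Normally ordered monomials act
independently on the Fock space and $\tau_*$ is injective. Hence
$\widehat P(1_X)=0$ implies $P=0$.

Let $\Oo^k(\alpha)$ be the operator of orbifold multiplication by the
Jucys--Murphy classes $O^k(\alpha,n)$ of \cite{QW}. These operators commute. By
\cite{QW}, Sect.~4.5,
\begin{equation}\label{eq:qw}
\Oo^k(\alpha)=\widehat{o_k}(\alpha)+\widehat{r_k}(e\alpha),
\end{equation}
where $r_k$ is a symbol of length $k$ with rational coefficients, and $r_k=0$ for
$k<2$.

We say that a symbol is \emph{admissible of order $k$} if it has the form
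$h_k=o_k+h'+h''$, where $h'$ has length $k+1$ and coefficients in $H^d(X)$, and
$h''$ has length $k$ and coefficients in $H^{2d}(X)$. Its associated operators
are
\[
\h_k(\alpha)=\Oo^k(\alpha)+\widehat{h'}(\alpha)+\widehat{h''}(\alpha).
\]
They have degree $dk+|\alpha|$. The terms $h'$ and $h''$ are the only corrections
with coefficients of positive degree that are compatible with this grading.

\begin{lemma}\label{lem:symbol}
For admissible symbols the following hold.
\begin{enumerate}
\item[(i)] $[\h_j(\alpha),\h_k(\beta)]=\widehat{\{h_j,h_k\}}(\alpha\beta)$.
\item[(ii)] If $c\in R$ has positive degree and $P=c\,h_{k_1}\cdots h_{k_s}$, then
$\widehat P(\alpha)=\h_{k_1}\cdots\h_{k_s}(\tau_*(c\alpha))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[\Oo^j(\alpha),\Oo^k(\beta)]=0$ and $\{o_j,o_k\}=0$. Every other term in
(i), and every term in (ii), has a coefficient of positive degree, and such a
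coefficient is killed by $e$. So we may discard the last term of \eqref{eq:qw},
and by (R2) we may reorder freely. Now (i) is (R1), and (ii) is the
coassociativity of $\tau_*$.
\end{proof}

\subsection{Local products}

\begin{definition}\label{def:local}
A \emph{local product} on $\Fock$ is a graded commutative, associative product on
each graded vector space $\orb$, with unit $1_n$, which has the following
property. For every $k\ge0$ there is an admissible symbol $h_k$ of order $k$ such
that, for all $\alpha$ and $n$, the operator $\h_k(\alpha)$ acts on $\orb$ as
multiplication by some class.
\end{definition}

Necessarily $h_0=o_0$, and
\begin{equation}\label{eq:h1}
h_1=-\frac16\oint u^3-\frac12\oint u\,Lu,\qquad L(y^k)=\kappa_{|k|}\,y^k,
\end{equation}
for some $\kappa_k\in H^d(X)$. The value $\kappa_0$ plays no role in
\eqref{eq:h1}.

Adding $\h_0(c\alpha)$ to $\h_1(\alpha)$, with $c\in H^d(X)$, shifts all
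$\kappa_k$ by $-c$, so we can arrange $\kappa_1=0$. Then
$\h_1(\alpha)1_n=O^1(\alpha,n)$, and therefore $\h_1$ is determined by the
product. We call the normalized sequence $\kappa=(\kappa_k)_{k\ge1}$ the
\emph{canonical sequence} of the product.

\begin{example}\label{ex:hilb}
The orbifold product is local, with $\kappa=0$.

Let $X$ be a projective surface. Identify $\bigoplus_nH^*(\Xn)$ with $\Fock$ by
matching Nakajima's operators $\mathfrak a_m$ with $i^{-m-1}\p_m$, where
$i=\sqrt{-1}$, as in \cite{QW}, Sect.~5.3. The Chern character operator
$\mathfrak G^k(\alpha)$ becomes $i^k\Oo^k(\alpha)$, plus terms of length $k+1$
evaluated on $\tau_*(K\alpha)$, plus terms of length $k$ evaluated on
$\tau_*(K^2\alpha)$. See \cite{Qin}, Ch.~4, and \cite{LSh} for the complete
formula. So the cup product is local. Lehn's formula (\cite{QW}, Theorem~2.3)
gives
\[
\kappa_k=\tfrac i2\,(k-1)K .
\]
\end{example}

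\subsection{Ring generators}

The next lemma adapts the triangularity argument used for the ring generators of
$H^*(\Xn)$, cf.~\cite{Qin}.

\begin{lemma}\label{lem:gen}
Let $h_k$ be admissible of order $k$ for each $k\ge0$. The smallest subspace $W$
of $\orb$ which contains $1_n$ and is stable under all $\h_k(\alpha)$ is the whole
space.
\end{lemma}

\begin{proof}
Fix a homogeneous basis of $H^*(X)$ containing $1_X$, and consider the monomials
$A=\prod_i\p_{-m_i}(\alpha_i)\vac$ in basis elements with $\sum m_i=n$. Let
$\ell(A)$ be the number of factors, and let $r(A)$ be the number of factors other
than $\p_{-1}(1_X)$. We use descending induction on $\ell(A)$ and, for fixed
$\ell(A)$, induction on $r(A)$. If $r(A)=0$, then $A\in W$.

Otherwise choose a factor $\p_{-k-1}(\alpha)\ne\p_{-1}(1_X)$, and let $B$ be
obtained from $A$ by replacing it with $\p_{-1}(1_X)^{k+1}$. By induction
$B\in W$.

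The operator $\h_k(\alpha)$ lowers $\ell$ by at most $k$. It lowers $\ell$ by
exactly $k$ only through the terms of $o_k$ with a single creation operator, and
these merge $k+1$ factors into one. Merging $k+1$ copies of $\p_{-1}(1_X)$ gives a
nonzero multiple of $A$. Any other merger gives monomials with $r<r(A)$. Hence
$A\in W$.
\end{proof}

\begin{corollary}\label{cor:dict}
The symbols $h_k$ of a local product Poisson commute. Conversely, a Poisson
commuting sequence of admissible symbols $h_k$, $k\ge0$, belongs to exactly one
local product.
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{lem:symbol}(i). For the converse, the
operators $\h_k(\alpha)$ on $\orb$ generate a graded commutative algebra
$\mathcal A$. By Lemma~\ref{lem:gen}, the map $T\mapsto T1_n$ from $\mathcal A$ to
$\orb$ is onto. It is also injective, because $T1_n=0$ implies
$T\mathcal A1_n=0$. The product transported from $\mathcal A$ is the only one for
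which the $\h_k(\alpha)$ are multiplication operators.
\end{proof}

\section{The classification of local products}\label{sec:class}

\subsection{The three-term relation}

\begin{theorem}\label{th:main}
Taking the canonical sequence is a bijection from the local products on $\Fock$
to the sequences $\kappa_k\in H^d(X)$, $\kappa_1=0$, for which there exist
$\nu_k\in\C$ with
\begin{equation}\label{eq:E}
(a\kappa_b+b\kappa_a,\kappa_{a+b})-(a+b)(\kappa_a,\kappa_b)
=\nu_a+\nu_b-\nu_{a+b}\qquad\text{for all }a,b\ge1 .
\end{equation}
Every local product makes $\orb$ a Frobenius algebra for the orbifold Poincar\'e
pairing.
\end{theorem}

Replacing $\kappa_k$ by $\kappa_k+c$ and $\nu_k$ by $\nu_k-k(c,\kappa_k)$
preserves \eqref{eq:E}. So the normalization $\kappa_1=0$ may be ignored when
solving it.

There is a more symmetric form of the relation. Put $N_k=\nu_k/k$. Extend
$\kappa$ and $N$ to even functions on $\Z$, with arbitrary values at $0$, and let
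\[
G(a,b)=(\kappa_a,\kappa_b)+N_a+N_b .
\]
Then \eqref{eq:E} is equivalent to
\begin{equation}\label{eq:cyc}
c\,G(a,b)+a\,G(b,c)+b\,G(c,a)=0\qquad\text{whenever }a+b+c=0 .
\end{equation}
Indeed, \eqref{eq:cyc} is automatic if $abc=0$. Otherwise, after a permutation and
an overall change of sign, we have $a,b\ge1$, and it becomes \eqref{eq:E}.

The rest of this section proves Theorem~\ref{th:main}.

\subsection{Existence}\label{sub:exist}

Let $\kappa$ and $N$ satisfy \eqref{eq:cyc}. Enlarge $R$ to a graded algebra
\[
\widetilde R=\C\oplus\bigl(H^d(X)\oplus\C\varepsilon\oplus\C\varphi\bigr)\oplus H^{2d}(X).
\]
Here $\varepsilon$ and $\varphi$ have degree $d$ and are orthogonal to $H^d(X)$,
with $\varepsilon^2=\varphi^2=0$ and $\varepsilon\varphi=1\in H^{2d}(X)$. Define
\[
\widetilde L(y^k)=(\kappa_k+\varepsilon+N_k\varphi)\,y^k .
\]
The product of the multipliers at $a$ and $b$ is $G(a,b)$.

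For every Laurent polynomial $v$ we have
\begin{equation}\label{eq:vanish}
\oint(\widetilde Lv)^j\,\pa v=0,\qquad j\ge1 .
\end{equation}
For $j=1$ this holds because the multiplier is even. For $j=2$ it is
\eqref{eq:cyc}. For $j\ge3$ it holds for degree reasons.

Let $w(s)=su+O(s^2)$ be the unique power series in $s$ without constant term such
that
\begin{equation}\label{eq:w}
e^{w}+s\widetilde Lw=1+su ,
\end{equation}
and put
\begin{equation}\label{eq:S}
S(s)=\oint\Bigl(uw-\frac{e^w-1-w}{s}-\frac12\,w\widetilde Lw\Bigr)
=\sum_{k\ge0}\tilde h_k\,s^{k+1}.
\end{equation}
Equation \eqref{eq:w} says that the integral in \eqref{eq:S} is stationary in
$w$. Therefore $\delta S(s)=w(s)$ modulo constants.

\begin{proposition}\label{prop:commute}
The symbols $\tilde h_k$ Poisson commute.
\end{proposition}

\begin{proof}
We work with power series in $s$ and $t$. Put $w_1=w(st)$, $w_2=w(s)$ and
$v=w_1-w_2$. Subtract $t$ times the equation \eqref{eq:w} for $w_2$ from the
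equation for $w_1$. This eliminates $u$:
\[
e^{w_2}(e^v-t)=1-t-st\,\widetilde Lv .
\]
Hence
\[
w_2=\log\Bigl(1-\frac{st}{1-t}\,\widetilde Lv\Bigr)-\log\frac{e^v-t}{1-t}.
\]
The last term is a power series in $v$, so its product with $\pa v$ has no
constant term. Using $\oint w_2\,\pa w_2=0$, we get
\[
\{S(st),S(s)\}=\oint w_1\,\pa w_2=-\oint w_2\,\pa v
=\sum_{j\ge1}\frac1j\Bigl(\frac{st}{1-t}\Bigr)^j\oint(\widetilde Lv)^j\,\pa v .
\]
This vanishes by \eqref{eq:vanish}.
\end{proof}

Write $\lambda=\log(1+su)$. To first order in $\widetilde L$ we have
$w=\lambda-s\widetilde L\lambda/(1+su)$. Terms of order three in $\widetilde L$
vanish, so stationarity gives the exact formula
\begin{equation}\label{eq:explicit}
S(s)=\sum_{k\ge0}o_k\,s^{k+1}-\frac12\oint\lambda\,\widetilde L\lambda
+\frac s2\oint\frac{(\widetilde L\lambda)^2}{1+su}.
\end{equation}
The three terms contribute to $\tilde h_k$ in lengths $k+2$, $k+1$ and $k$
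respectively.

It remains to remove $\varepsilon$ and $\varphi$. The coefficient of $\varepsilon$
in \eqref{eq:explicit} is $-\frac12\oint\lambda^2$. So the coefficient of
$\varepsilon$ in $\tilde h_k$ is $c_ko_{k-1}$ for some number $c_k$, with $c_0=0$.
The symbols
\[
\tilde h_k-c_k\,\varepsilon\,\tilde h_{k-1}
\]
still commute, and their coefficients lie in the subalgebra $R\oplus\C\varphi$. In
this subalgebra $\C\varphi$ is an ideal with quotient $R$. Let $h_k$ be the images
of these symbols under the quotient map.

The $h_k$ are admissible and commute, and $h_1$ is given by \eqref{eq:h1}. By
Corollary~\ref{cor:dict} they define a local product with canonical sequence
$\kappa$. They are invariant under $u_k\mapsto u_{-k}$. Hence the operators
$\h_k(\alpha)$ are self-adjoint in the super sense, and the product is Frobenius.

\subsection{A centralizer}

Necessity and uniqueness both rest on the next proposition. Note that no
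regularity is assumed of the coefficients of $P$.

\begin{proposition}\label{prop:central}
Let $P$ be a symbol of length $\ell\ge2$ with complex coefficients. If
$\{I_j,P\}=0$ for $3\le j\le\max(3,\ell)$, then $P$ is a polynomial in
$I_2,\dots,I_\ell$.
\end{proposition}

The \emph{energy} of a monomial is the sum of its positive indices. For $j\ge1$
let $C_j^+$ be the derivation which kills the variables $u_{-m}$ and satisfies
\[
C_j^+u_m=m\sum_{\substack{m_0+\dots+m_j=m\\ m_i>0}}u_{m_0}\cdots u_{m_j},
\qquad m>0 .
\]
Define $C_j^-$ by exchanging $u_m$ and $u_{-m}$.

\begin{lemma}\label{lem:cut}
Let $Q\in\C[u_1,u_2,\dots]$ be homogeneous of length $a\ge1$ and energy $n>a$. If
$C_j^+Q=0$ for $1\le j\le a$, then $Q=0$.
\end{lemma}

\begin{proof}
We first show that $C_j^+Q=0$ for all $j$. Write
$Q=\sum q(k_1,\dots,k_a)u_{k_1}\cdots u_{k_a}$ with $q$ symmetric. For a tuple $k$
of $r>a$ positive integers with sum $n$, put
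\[
\Gamma(k)=\sum_{|T|=a-1}(n-|k_T|)\;q(k_T,\,n-|k_T|).
\]
Here $T$ runs over subsets of $\{1,\dots,r\}$, $k_T$ is the corresponding
subtuple, and $|k_T|$ is its sum. The equation $C_j^+Q=0$ says that $\Gamma$
vanishes on tuples with $a+j$ entries.

Suppose that $r>2a$, and choose $a$ disjoint pairs of entries of $k$. There are
$2^a$ ways of replacing some of these pairs by their sums. The alternating sum of
$\Gamma$ over the resulting tuples is zero, because each term of $\Gamma$ involves
only $a-1$ entries and so misses one of the pairs. The tuples other than $k$ have
between $a+1$ and $r-1$ entries. By induction on $r$ we get $\Gamma(k)=0$.

Now suppose that $Q\ne0$, and let $u_1^tQ_t$ be its part of highest degree in
$u_1$. The part of $C_j^+Q$ of degree $t+j+1$ in $u_1$ is
$(j+1)u_1^{t+j+1}\,\pa Q_t/\pa u_{j+1}$. So $Q_t$ is a constant. This forces
$a=t=n$, a contradiction.
\end{proof}

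\begin{proof}[Proof of Proposition~\ref{prop:central}]
Call a monomial \emph{special} if its only variable with positive index is $u_1$.
The special monomials of length $\ell$ are the products
$\prod_i(u_1^{\mu_i}u_{-\mu_i})$ with $\sum(\mu_i+1)=\ell$. They are as many as
the monomials of length $\ell$ in $I_2,I_3,\dots$. The latter are linearly
independent, since $dI_j=j\,du_{1-j}$ at the point $u=y$. It therefore suffices to
show that a solution $P$ containing no special monomial is zero.

Suppose that $P\ne0$, and let $P_n$ be its part of lowest energy $n$. We have
\[
\{I_{j+2},u_m\}=-(j+2)\,m\oint y^{-m}u^{j+1}.
\]
Substituting this for $u_m$ in a monomial never lowers the energy. It preserves
the energy exactly when all the new indices have the sign of $m$. Thus
\begin{equation}\label{eq:balance}
C_j^+P_n=C_j^-P_n,\qquad 1\le j\le\max(1,\ell-2).
\end{equation}

Let $P_{a,b}$ be the part of $P_n$ with $a$ positive and $b$ negative indices.
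Choose $a$ maximal with $P_{a,b}\ne0$. Since there are no special monomials,
$a<n$. The component of \eqref{eq:balance} with $a+j$ positive indices gives
$C_j^+P_{a,b}=0$. By Lemma~\ref{lem:cut} we must have $a>\max(1,\ell-2)$. So
$b=1$, and $P_{a,1}=Q\,u_{-n}$ with $Q\ne0$.

The derivations $C_1^+$ and $C_1^-$ commute, so \eqref{eq:balance} yields
\[
(C_1^+)^{n-1}P_n=(C_1^-)^{n-1}P_n .
\]
The right side is a nonzero multiple of $Q\,u_{-1}^n$, whose monomials have $a<n$
positive indices. Every monomial on the left has at least $n$ positive indices.
This is a contradiction.
\end{proof}

\subsection{Necessity and uniqueness}

Consider a local product, with $h_1$ as in \eqref{eq:h1}. Thus
$\delta h_1=-u^2/2-Lu$.

We first derive the three-term relation. The symbol $f=\frac12\oint u^2Lu$ has
$\delta f=uLu+\frac12L(u^2)$. Since $L\pa$ is skew-adjoint,
\[
\oint\frac{u^2}2\,\pa\,\delta f+\oint Lu\;\pa\frac{u^3}3=0 .
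\]
In other words, the $H^d(X)$-component of $\{h_1,o_2+f\}$ vanishes. Since
$\{h_1,h_2\}=0$, the $H^d(X)$-component of $h_2-f$ commutes with $I_3$. By
Proposition~\ref{prop:central} it equals $c\,o_1$ for some $c\in H^d(X)$.
Replacing $\h_2(\alpha)$ by $\h_2(\alpha)-\h_1(c\alpha)$, we may assume that $c=0$.

The remaining part of $h_2$ is quadratic. So we can write
\[
h_2=\frac1{12}\oint u^4+\frac12\oint u^2Lu+\frac12\oint\bigl((Lu)^2-u\,Nu\bigr)
\]
for some even multiplier $N$ with values in $H^{2d}(X)$. Then
\begin{align*}
-\{h_1,h_2\}
&=\oint\frac{u^2}2\,\pa(L^2u-Nu)+\oint Lu\;\pa\Bigl(uLu+\frac12L(u^2)\Bigr)\\
&=\frac12\oint\bigl((Lu)^2+2u\,Nu\bigr)\,\pa u .
\end{align*}
The vanishing of the coefficient of $u_au_bu_c$ is \eqref{eq:cyc}. Hence the
canonical sequence satisfies \eqref{eq:E}.

Now take a second local product with the same canonical sequence, and let
$\bar h_k$ be its symbols. We show by induction that they can be chosen equal to
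the $h_k$. This holds for $k\le1$. Let $k\ge2$ and assume that $\bar h_j=h_j$ for
$j<k$. Then $P=\bar h_k-h_k$ commutes with $h_1,\dots,h_{k-1}$.

The $H^d(X)$-component of $P$ has length $k+1$ and commutes with
$I_3,\dots,I_{k+1}$. By Proposition~\ref{prop:central} it equals
$F(o_0,\dots,o_{k-1})$, where $F$ is a polynomial with coefficients in $H^d(X)$.
By Lemma~\ref{lem:symbol}(ii), the symbol $F(h_0,\dots,h_{k-1})$ gives
multiplication operators for the second product. We subtract it from $\bar h_k$,
which stays admissible.

After this change $P$ has length $k$ and coefficients in $H^{2d}(X)$, and it
commutes with $I_3,\dots,I_{k+1}$. The same argument removes it. So the two
products have the same symbols, and they coincide by Corollary~\ref{cor:dict}.
This completes the proof of Theorem~\ref{th:main}. \qed

\section{Quantum corrections}\label{sec:quantum}

\subsection{Products governed by one class}

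For $x\in\C$ not a root of unity, put
\[
\omega_k(x)=k\,\frac{1+x^k}{1-x^k}-\frac{1+x}{1-x}.
\]
For $M\ge2$, put $\theta^M_k=1$ if $M$ divides $k$, and $\theta^M_k=0$ otherwise.
Up to scale, the sequences $k^2-1$ and $\theta^M_k$ are the limits of
$\omega_k(x)$ as $x$ tends to $1$ and to a primitive $M$-th root of unity
respectively.

\begin{theorem}\label{th:rankone}
Let $K\in H^d(X)$ satisfy $(K,K)\ne0$. A sequence $\kappa_k=\omega_kK$ with
$\omega_k\in\C$ is the canonical sequence of a local product if and only if
$(\omega_k)$ is a scalar multiple of one of
\[
\omega_k(x),\qquad k^2-1,\qquad \theta^M_k .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{th:main} we have to solve
\begin{equation}\label{eq:scalar}
(a\omega_b+b\omega_a)\,\omega_n-n\,\omega_a\omega_b=\nu_a+\nu_b-\nu_n,
\qquad a+b=n,
\end{equation}
modulo constant sequences. Put $\phi_k=(1+x^k)/(1-x^k)$, so that
$(\phi_a+\phi_b)\phi_n=1+\phi_a\phi_b$. For the sequences $k\phi_k$, $k^2$ and
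$\theta_k^M$, the left side of \eqref{eq:scalar} equals
\[
\tfrac13(n^3-a^3-b^3),\qquad \tfrac15(n^5-a^5-b^5),\qquad 0
\]
respectively. So these are solutions.

Conversely, let $\omega\ne0$ be a solution with $\omega_1=0$. The values
$\omega_1,\dots,\omega_{n-1}$ determine $\nu_1,\dots,\nu_{n-1}$, up to an
irrelevant linear function. The equations \eqref{eq:scalar} are then linear in
$\omega_n$ and $\nu_n$. Hence:
\begin{equation}\label{eq:step}
\text{$\omega_n$ is determined, unless $a\omega_b+b\omega_a$ is the same for all $a+b=n$.}
\end{equation}

\emph{Case 1: $\omega_2\omega_3=0$.} Let $M$ be minimal with $\omega_M\ne0$, and
scale so that $\omega_M=1$. Then $\omega$ agrees with $\theta^M$ up to the index
$\max(M,3)$. Let $n$ be larger, and assume agreement below $n$.

If $n\ge M+2$, the quantity $a\omega_b+b\omega_a$ is at most $1$ for $a=1$ and at
least $2$ for $a=M$. If $n=M+1$, then $M\ge3$, and the quantity is $1$ for $a=1$
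and $0$ for $a=2$. By \eqref{eq:step} and induction, $\omega=\theta^M$.

\emph{Case 2: $\omega_2\omega_3\ne0$.} Choose $x$ with
\[
\frac{\omega_3}{\omega_2}=\frac{2(1+x)^2}{1+x+x^2}.
\]
Then $x\ne-1$ and $1+x+x^2\ne0$. If $x=1$, then after scaling $\omega_k=k^2-1$ for
$k\le3$. For this sequence $a\omega_b+b\omega_a=n(ab-1)$, which depends on $a$ when
$n\ge4$. So $\omega_k=k^2-1$ for all $k$.

Now let $x\ne1$. The displayed ratio equals $\omega_3(x)/\omega_2(x)$. After
scaling and adding a constant, we have $\omega_k=k\phi_k$ for $k\le3$. Let $n\ge4$,
and assume that $x^k\ne1$ and $\omega_k=k\phi_k$ for all $k<n$. We claim that
\[
\psi_a=\frac{ab}{(1-x^a)(1-x^b)},\qquad a+b=n,
\]
depends on $a$. Otherwise $(1-x^a)(1-x^{n-a})$ would be proportional to $a(n-a)$
for $0\le a\le n$. Taking third differences would give $x^a=x^{n-3-a}$ for
$a=0,1$. This forces $x^2=1$, which is excluded.

We have $a\omega_b+b\omega_a=2(1-x^n)\psi_a$. If $x^n\ne1$, then
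$\omega_n=n\phi_n$ by \eqref{eq:step}. If $x^n=1$, take $\nu_k=-k^3/3$ for $k<n$.
Then \eqref{eq:scalar} says that $ab(1+\phi_a\phi_b)=4\psi_a$ is independent of
$a$, which is false. So $x$ is not a root of unity, and $\omega$ is a multiple of
$\omega(x)$.
\end{proof}

\begin{remark}\label{rem:op}
Let $X$ be a surface and $K$ its canonical class. For
$\kappa_k=\frac i2\,\omega_k(-q)K$, the operator $i\,\h_1(1_X)$ is given by the
formula for quantum corrected multiplication by $c_1(\mathcal O^{[n]})$ found in
\cite{OP,LL}. At $q=0$ we recover Example~\ref{ex:hilb}. As $q\to-1$ the sequence
tends to $0$, which is the orbifold product, as Ruan's conjecture predicts. We
compare only these operators here, and do not prove that the full quantum
corrected product is local.
\end{remark}

\subsection{Superposition}

The relation \eqref{eq:E} is linear in the intersection numbers. This gives the
following.

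\begin{corollary}\label{cor:sum}
A sum of canonical sequences with values in mutually orthogonal subspaces of
$H^d(X)$ is a canonical sequence. Every sequence with $\kappa_1=0$ and values in an
isotropic subspace is a canonical sequence.
\end{corollary}

For example, let $X$ be the blow-up of a surface at $r$ distinct points. Then
$K=K_0+E_1+\dots+E_r$ is an orthogonal decomposition, and each summand may be given
its own quantum parameter. The resulting family of Frobenius algebras contains
$H^*(\Xn)$, and it has the orbifold ring as a limit.

\section{Vertex operators and modular forms}\label{sec:modular}

\subsection{Products of vertex type}

We say that a local product is of \emph{vertex type} if $\kappa_k$ is an even
polynomial in $k$, that is,
\begin{equation}\label{eq:poly}
\kappa_k=\sum_{j\ge1}(k^{2j}-1)\,v_j,\qquad v_j\in H^d(X),\quad v_j=0\ \text{ for } j\gg0.
\end{equation}
This means that $h_1$ is the integral of a differential polynomial in $u$.
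Equivalently, $\h_1(\alpha)$ is a sum of zero modes of normally ordered products
of the Heisenberg fields and their derivatives. The cup product of $\Xn$ is not of
vertex type when $K\ne0$ in $H^2(X)$, because $k-1$ is not even.

\subsection{Period polynomials}

For $m\ge2$, let $W_m$ be the space of symmetric homogeneous polynomials $g(a,b)$
of degree $2m-2$ which are odd in each variable and satisfy
\begin{equation}\label{eq:period}
g(a,b)+g(b,c)+g(c,a)=0\qquad\text{for }a+b+c=0 .
\end{equation}
For a cusp form $f$ of weight $2m$ for $SL_2(\Z)$, let $r_f^-$ be the part of
$\int_0^{i\infty}f(z)(a-bz)^{2m-2}dz$ which is odd in $a$. By the Eichler--Shimura
theorem, $f\mapsto r_f^-$ is an isomorphism from the cusp forms of weight $2m$ onto
$W_m$ (\cite{KZ}, Sect.~1.1). For odd polynomials, symmetry and \eqref{eq:period}
are the usual two period relations.

For the Eisenstein series $E_{2m}$ we put
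\[
r^-_{E_{2m}}=\beta_m=\sum_{\substack{i+j=m\\ i,j\ge1}}
\frac{B_{2i}B_{2j}}{(2i)!\,(2j)!}\,a^{2i-1}b^{2j-1},
\]
where the $B_{2i}$ are the Bernoulli numbers. Up to a constant, this is the
polynomial part of the odd period function of $E_{2m}$ \cite{Zag}. We extend $r^-$
linearly to all modular forms of weight $2m$.

\begin{theorem}\label{th:modular}
The sequence \eqref{eq:poly} is the canonical sequence of a local product if and
only if, for every $m\ge2$, there is a modular form $f_m$ of weight $2m$ for
$SL_2(\Z)$ such that
\begin{equation}\label{eq:gram}
\sum_{i+j=m}(v_i,v_j)\,a^{2i-1}b^{2j-1}=r^-_{f_m}(a,b).
\end{equation}
The forms $f_m$ are unique. In this case all the symbols $h_k$ can be chosen to be
integrals of differential polynomials.
\end{theorem}

\begin{proof}
After adding a constant we may take $\kappa_k=\sum_jk^{2j}v_j$. Write $g_m$ for the
left side of \eqref{eq:gram}, and put $\pi_m=a^{2m-1}b^{-1}+a^{-1}b^{2m-1}$.

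Suppose that \eqref{eq:E} holds. The case $b=1$ shows that $\nu_k$ is a polynomial
in $k$. The left side of \eqref{eq:E} is odd under $(a,b)\mapsto(-a,-b)$. So the
even part of $\nu$ is additive, and hence zero. Thus $N_k=\sum_mn_mk^{2m}$ is an
even polynomial.

Divide \eqref{eq:cyc} by $abc$ and separate the homogeneous components. We find
that \eqref{eq:E} is solvable if and only if, for each $m\ge2$, some
$g_m+n_m\pi_m$ satisfies \eqref{eq:period}. For $m=0,1$, and whenever $g_m=0$, one
can take $n_m=0$.

If $a+b+c=0$, the cyclic sum of $\coth(az/2)\coth(bz/2)$ is the constant $-1$.
Taking the coefficient of $z^{2m-2}$ shows that
\[
\beta_m+\frac{B_{2m}}{(2m)!}\,\pi_m
\]
satisfies \eqref{eq:period} for $m\ge2$. Since $B_{2m}\ne0$, the condition on $g_m$
becomes $g_m\in W_m+\C\beta_m$. By the Eichler--Shimura theorem this is
\eqref{eq:gram}.

The function $\pi_m$ alone does not satisfy \eqref{eq:period}, since its cyclic sum
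is $-(a^{2m+1}+b^{2m+1}+c^{2m+1})/abc$. Hence $\beta_m\notin W_m$, and $f_m$ is
unique.

Finally, in Subsect.~\ref{sub:exist} let $\kappa_0$ and $N_0$ be the values of the
two polynomials at $0$. Then $\widetilde L$ is a polynomial in $\pa$, and the last
claim follows from \eqref{eq:explicit}.
\end{proof}

\begin{remark}
The expansion of the quantum corrections at the orbifold point is
\[
\omega_k(e^z)=-2\sum_{j\ge1}\frac{B_{2j}}{(2j)!}\,z^{2j-1}(k^{2j}-1).
\]
So they are of vertex type to every order in $z$, although their value at $q=0$ is
not. For $\kappa_k=\omega_k(e^z)K$, the left side of \eqref{eq:gram} is
$4(K,K)z^{2m-2}\beta_m$. In this sense the quantum corrections are the generating
series of the Eisenstein deformations.
\end{remark}

\subsection{Cusp forms}

\begin{corollary}\label{cor:cusp}
Let $f$ be a modular form of weight $2m\ge4$, and assume that $b_d(X)\ge m-1$.
There is a local product of vertex type with $f_m=f$ and $f_{m'}=0$ for all
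$m'\ne m$.
\end{corollary}

\begin{proof}
Every complex symmetric matrix of size at most $b_d(X)$ is the Gram matrix of some
vectors in $H^d(X)$. Choose $v_1,\dots,v_{m-1}$ with $(v_i,v_j)=0$ for $i+j\ne m$,
and with the remaining products given by \eqref{eq:gram}.
\end{proof}

\begin{example}\label{ex:delta}
The odd period polynomial of $\Delta$ is proportional to
\[
4a^9b-25a^7b^3+42a^5b^5-25a^3b^7+4ab^9 .
\]
Choose $v_1,\dots,v_5$ with
\[
(v_1,v_5)=4,\qquad (v_2,v_4)=-25,\qquad (v_3,v_3)=42,
\]
and with $(v_i,v_j)=0$ for $i+j\ne6$. For every $t\in\C$, the sequence
$\kappa_k=t\sum_j(k^{2j}-1)v_j$ defines a Frobenius algebra structure on each
$\orb$. At $t=0$ it is the orbifold ring.

For $t\ne0$ this sequence is not an orthogonal sum of sequences from
Theorem~\ref{th:rankone}. Indeed, each summand would be an even polynomial, say of
degree $2r$. Its term of highest weight in \eqref{eq:gram} would be a nonzero
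multiple of $(ab)^{2r-1}$. Setting $b=-a$ in \eqref{eq:cyc} after dividing by $c$,
and then setting $(a,b,c)=(1,1,-2)$, we get $(4r+1)(2^{2r}-1)=2^{4r}-1$. This forces
$r=1$, whereas $\kappa$ has degree $10$.
\end{example}

These products are new already as abstract graded rings.

\begin{proposition}\label{prop:k3}
Let $X$ be a $K3$ surface, and consider a local product with $\kappa_m\ne0$ for
some $m\le n$. Then the resulting graded ring on $\orb$ is not isomorphic to
$H^*(\Xn)$. This applies to Example~\ref{ex:delta} for all $t\ne0$ and $n\ge2$.
\end{proposition}

\begin{proof}
Take $m$ minimal, so that $m\ge2$. The form of degree $2n$ on the classes of degree
two is
\[
F(\alpha,s)=\int\bigl(\h_0(\alpha)+s\,\h_1(1_X)\bigr)^{2n}1_n,\qquad \alpha\in H^2(X).
\]
The integral sees only monomials with $n$ Heisenberg factors. Thus $F(\alpha,0)$ is
a nonzero multiple of $(\alpha,\alpha)^n$, and the coefficient of $s$ vanishes. For
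$H^*(\Xn)$ the corresponding form is the $n$-th power of a quadratic form
\cite{Fu}. If this held for $F$, the quadratic form would have no term linear in
$s$. Then $F$ would be even in $s$.

We compute the coefficient of $s^{2m-1}$. The cubic part of $\h_1(1_X)$ changes the
number of factors by $\pm1$. The quadratic part preserves it, and kills a monomial
unless it has a factor $\p_{-k}$ with $k\ge m$. A contribution therefore consists of
$m-1$ mergers producing $\p_{-m}(1_X)$, one use of $\kappa_m$, and $m-1$ splittings.
All these contributions have the same sign. They add up to a nonzero multiple of
\[
\p_{-1}^m(\tau_*\kappa_m)\,\p_{-1}(1_X)^{n-m}\vac .
\]
So the coefficient of $s^{2m-1}$ in $F$ is a nonzero multiple of
$(\kappa_m,\alpha)(\alpha,\alpha)^{n-m}$, and $F$ is not even.

In Example~\ref{ex:delta} the $v_j$ are linearly independent, so $\kappa_2\ne0$.
\end{proof}

\section{Open questions}\label{sec:open}

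{\bf Question 1.} Find all solutions of \eqref{eq:E}. Are they built from the
sequences $\omega(x)$ and their derivatives in $x$, isotropic sequences, and
quasi-polynomials coming from modular forms of higher level?

{\bf Question 2.} Is there a geometric source for the rings attached to cusp forms,
for instance a curve counting theory or a family of manifolds?

{\bf Question 3.} Hecke operators act on the forms $f_m$. Is this action induced by
an operation on the Fock space?

{\bf Question 4.} Our construction uses that triple products of classes in $H^d(X)$
vanish. Which local products lift to equivariant cohomology, where they do not
vanish?

The table collects the local products met in this paper.

\begin{table}[h]
\caption{Local products}
\begin{tabular}{||l|l||}
\hline
Canonical sequence $\kappa_k$ & Origin\\ \hline\hline
$0$ & symmetric product $X^n/S_n$\\ \hline
$\frac i2(k-1)K$ & Hilbert scheme $\Xn$\\ \hline
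$\frac i2\,\omega_k(-q)K$ & quantum corrected boundary operator\\ \hline
its expansion at $q=-1$ & Eisenstein series\\ \hline
$\theta^M_kK$ & its poles at roots of unity\\ \hline
$\sum_j(k^{2j}-1)v_j$ with Gram polynomial $r_f^-$ & cusp form $f$\\ \hline
\end{tabular}
\end{table}

\begin{thebibliography}{LQW2}

\bibitem[BK]{BK} T. Bock and M. Kruskal, \emph{A two-parameter Miura
transformation of the Benjamin--Ono equation}, Phys. Lett. A {\bf 74} (1979),
173--176.

\bibitem[CR]{CR} W. Chen and Y. Ruan, \emph{A new cohomology theory of orbifold},
Commun. Math. Phys. {\bf 248} (2004), 1--31.

\bibitem[CG]{CG} K. Costello and I. Grojnowski, \emph{Hilbert schemes, Hecke
algebras and the Calogero--Sutherland system}, math.AG/0310189.

\bibitem[FG]{FG} B. Fantechi and L. G\"ottsche, \emph{Orbifold cohomology for
global quotients}, Duke Math. J. {\bf 117} (2003), 197--227.

\bibitem[Fu]{Fu} A. Fujiki, \emph{On the de Rham cohomology group of a compact
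K\"ahler symplectic manifold}, Adv. Stud. Pure Math. {\bf 10} (1987), 105--165.

\bibitem[GKZ]{GKZ} H. Gangl, M. Kaneko and D. Zagier, \emph{Double zeta values and
modular forms}, in: Automorphic Forms and Zeta Functions, World Scientific, 2006,
71--106.

\bibitem[HN]{HN} A. Hone and V. Novikov, \emph{On a functional equation related to
the intermediate long wave equation}, J. Phys. A {\bf 37} (2004), L399--L406.

\bibitem[KZ]{KZ} W. Kohnen and D. Zagier, \emph{Modular forms with rational
periods}, in: Modular Forms (Durham, 1983), Ellis Horwood, 1984, 197--249.

\bibitem[Lehn]{Lehn} M. Lehn, \emph{Chern classes of tautological sheaves on
Hilbert schemes of points on surfaces}, Invent. Math. {\bf 136} (1999), 157--207.

\bibitem[LS]{LS} M. Lehn and C. Sorger, \emph{The cup product of Hilbert schemes
for $K3$ surfaces}, Invent. Math. {\bf 152} (2003), 305--329.

\bibitem[LL]{LL} J. Li and W.-P. Li, \emph{Two point extremal Gromov--Witten
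invariants of Hilbert schemes of points on surfaces}, Math. Ann. {\bf 349} (2011),
839--869.

\bibitem[LQ]{LQ} W.-P. Li and Z. Qin, \emph{The cohomological crepant resolution
conjecture for the Hilbert--Chow morphisms}, J. Differential Geom. {\bf 104}
(2016), 499--557.

\bibitem[LQW1]{LQW1} W.-P. Li, Z. Qin and W. Wang, \emph{Stability of the
cohomology rings of Hilbert schemes of points on surfaces}, J. Reine Angew. Math.
{\bf 554} (2003), 217--234.

\bibitem[LQW2]{LQW2} W.-P. Li, Z. Qin and W. Wang, \emph{Hilbert schemes and
$\mathcal W$ algebras}, Intern. Math. Res. Notices (2002), 1427--1456.

\bibitem[LSh]{LSh} W.-P. Li and Z. Shi, \emph{The canonical class and Chern
character operators on Hilbert schemes of points}, arXiv:2610.14491.

\bibitem[Lit]{Lit} A. Litvinov, \emph{On spectrum of ILW hierarchy in conformal
field theory}, J. High Energy Phys. (2013), no.~11, 155.

\bibitem[NS]{NS} M. Nazarov and E. Sklyanin, \emph{Integrable hierarchy of the
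quantum Benjamin--Ono equation}, SIGMA {\bf 9} (2013), 078.

\bibitem[Nes]{Nes} D. Nesterov, \emph{On the Hilbert--Chow crepant resolution
conjecture}, arXiv:2601.03036.

\bibitem[OP]{OP} A. Okounkov and R. Pandharipande, \emph{Quantum cohomology of the
Hilbert scheme of points in the plane}, Invent. Math. {\bf 179} (2010), 523--557.

\bibitem[Qin]{Qin} Z. Qin, \emph{Hilbert Schemes of Points and Infinite Dimensional
Lie Algebras}, Math. Surveys Monogr. {\bf 228}, Amer. Math. Soc., 2018.

\bibitem[QW]{QW} Z. Qin and W. Wang, \emph{Hilbert schemes and symmetric products:
a dictionary}, Contemp. Math. {\bf 310} (2002), 233--257.

\bibitem[Ru]{Ru} Y. Ruan, \emph{Cohomology ring of crepant resolutions of
orbifolds}, math.AG/0108195.

\bibitem[SAK]{SAK} J. Satsuma, M. Ablowitz and Y. Kodama, \emph{On an internal wave
equation describing a stratified fluid with finite depth}, Phys. Lett. A {\bf 73}
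(1979), 283--286.

\bibitem[Zag]{Zag} D. Zagier, \emph{Periods of modular forms and Jacobi theta
functions}, Invent. Math. {\bf 104} (1991), 449--465.

\end{thebibliography}
\end{document}
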